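# A short self-contained proof of the Czygrinow–DeBiasio tiling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow and DeBiasio settled the last case of the minimum degree threshold for tiling a balanced bipartite graph with $K_{s,t}$. We give a short elementary proof of their theorem. It uses no regularity lemma, no blow-up lemma and no earlier tiling or stability result. The same argument gives the theorem of Hladký and Schacht, which covers the other cases with $s<t$. We also give a short proof that the Czygrinow–DeBiasio bound is sharp.

## 1. Introduction

Fix integers $1\le s<t$ and put $r=s+t$. All graphs are bipartite, with classes $U$ and $V$. A *tile* is a copy of $K_{s,t}$. A graph, or a set of its vertices, is *tileable* if its vertices can be partitioned into tiles.

**Theorem 1** (Czygrinow and DeBiasio [2]). *Let $t\ge 2s+1$. There is $m_0$ such that the following holds for every odd $m\ge m_0$. If $|U|=|V|=n=mr$ and*
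$$\delta(G)\ge \frac{n+3s}{2}-1,$$
*then $G$ is tileable.*

**Proposition 2** ([2]). *Let $t\ge 2s+1$. For every large odd $m$ there is a non-tileable graph with $|U|=|V|=n=mr$ and minimum degree $\lceil (n+3s)/2\rceil-2$.*

### Previous work

Zhao [8] found the exact threshold for $K_{s,s}$. Hladký and Schacht [4] proved, for all $s<t$ and large $m$, that $G$ is tileable if
$$\delta(G)\ge\begin{cases} n/2+s-1 & (m\text{ even}),\\ (n+r)/2-1 & (m\text{ odd}).\end{cases}\tag{1}$$
They showed that this is sharp unless $m$ is odd and $t>2s+1$, the case settled by Theorem 1. Bush and Zhao [1] found the threshold for every bipartite tile up to an additive constant.

To my knowledge, the proof in [2] is the only previous proof of Theorem 1. It imports Zhao's stability theorem, which rests on the regularity and blow-up lemmas. It also imports his star-counting lemma and his procedure for tiling nearly complete graphs. It then proves two star-packing claims and a two-case counting claim, and rebalances the graph in four separate cases.

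### What is new

The statements are known. The contribution is a simpler proof, given here in full. There are three simplifications.

1. **One exchange replaces regularity.** Since $s<t$, a bounded random sample of tiles can be broken up and used to build more tiles than were lost. This leaves only boundedly many vertices uncovered (Lemma 3). Absorbers made from walks of length three then finish the non-extremal case.

2. **Congruences replace exact rebalancing.** In the extremal case $G$ consists essentially of two nearly complete halves. Their class sizes matter only modulo $t^2-s^2$. So boundedly many stars suffice, however unbalanced the halves are, and one maximal family of stars replaces all the star-packing lemmas. If that family does not finish the proof, there are only boundedly many exceptional vertices, and the pigeonhole principle does.

3. **One inequality proves sharpness.** We use the graph from [2]. Summing an inequality over the tiles replaces the classification of crossing tiles, the switching argument and the case analysis.

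The proof also yields the sufficiency of (1) in a few extra lines.

Several ideas are borrowed. Absorption is due to Rödl, Ruciński and Szemerédi [7], and our absorbers follow the vertex-swapping pattern of Lo and Markström [6]. Lemma 4 is the standard counting form of a theorem of Erdős [3]. For the lattice view of divisibility, see Keevash and Mycroft [5]. The two halves, the use of edge-minimality and the moving of star centres come from [8, 4, 2]. The two special tiles in Step 4 come from [2]. A tiling with bounded leftover was obtained in [1], under a weaker degree condition, using regularity.

### Notation

The *type* of a vertex set $P$ is $(|P\cap U|,|P\cap V|)$. A *block* is a set of type $(r,r)$. Every $K_{r,r}$ is tileable. We write $N(v)$ for the neighbourhood of $v$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. A *star* is a vertex, its *centre*, together with $s$ of its neighbours, its *leaves*. In asymptotic notation $n\to\infty$, while $s$, $t$ and the constant $\gamma$ below are fixed.

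## 2. The non-extremal case

**Lemma 3.** *There is $C=C(s,t)$ such that the following holds for large $m$. If $|U|=|V|=mr$ and $\delta(G)\ge (s+\frac13)m$, then $U\cup V$ can be partitioned into blocks, all but at most $C$ of which are tileable.*

*Proof.* Put $\ell=100r^2$ and $C=2(\ell+1)2^{\ell r}$. Take a partition into $m$ blocks with as many tileable blocks as possible. Suppose that $C$ of its blocks are not tileable, and let $W$ be their union.

Pick $\ell$ of the $m$ blocks independently and uniformly at random, and let $Z$ be their union. For $w\in W$, add up the numbers of neighbours of $w$ in the picked blocks. This sum has mean at least $\ell(s+\frac13)\ge(\ell+1)s+\ell/4$ and variance at most $\ell r^2$. By Chebyshev's inequality, it is less than $(\ell+1)s$ with probability at most $16r^2/\ell=0.16$. By Markov's inequality, the probability that this happens for more than a quarter of the vertices of $W$ is at most $0.64$. With probability $1-o(1)$, the picked blocks are distinct and avoid $W$.

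We can therefore fix $Z$, disjoint from $W$, such that at least three quarters of the vertices of $W$ have at least $(\ell+1)s$ neighbours in $Z$. At least $Cr/2\ge(\ell+1)t\,2^{\ell r}$ of these vertices lie in $U$. Hence some $(\ell+1)t$ of them have the same neighbourhood in $Z\cap V$. This gives $\ell+1$ disjoint tiles of type $(t,s)$ between $W\cap U$ and $Z\cap V$. In the same way there are $\ell+1$ disjoint tiles of type $(s,t)$ between $Z\cap U$ and $W\cap V$.

Pairing these tiles, we can repartition $W\cup Z$ into blocks of which at least $\ell+1$ are tileable. Previously at most $\ell$ were, a contradiction. ∎

**Lemma 4.** *Let $M$ be a finite set, and let $E\subseteq M^h$ have $c|M|^h$ elements. Fill an $h\times r$ array with independent uniformly random elements of $M$. With probability at least $c^{r^h}$, every sequence formed by taking one entry from each row, in order, lies in $E$.*

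*Proof.* Let $c_i$ be the corresponding probability when the first $i$ rows have $r$ entries and the others have one. Thus $c_0=c$. Condition on all rows except row $i$. The entries of row $i$ then meet the requirement independently, each with the same conditional probability $f$. By convexity, $c_i=\mathbb E[f^r]\ge(\mathbb E f)^r=c_{i-1}^r$. ∎

**Proposition 5.** *Fix $\gamma>0$ and let $n=mr$ be large. Suppose that $|U|=|V|=n$, $\delta(G)\ge n/2$, and $e(N(u),N(v))\ge\gamma n^2$ for all $u\in U$ and $v\in V$. Then $G$ is tileable.*

*Proof.* An *absorber* for a block $W$ is the vertex set $A$ of $2r+1$ disjoint copies of $K_{r,r}$, such that $A\cap W=\emptyset$ and $A\cup W$ is tileable. An absorber is itself tileable, and it has $rh$ vertices, where $h=4r+2$.

We first show that every block $W$ has $\Omega(n^{rh})$ absorbers. Choose an edge $xy$ with $x\in U$ and $y\in V$. Choose a walk $w\,p_w\,q_w\,y$ for each $w\in W\cap U$, and a walk $w\,p_w\,q_w\,x$ for each $w\in W\cap V$. By hypothesis, this gives at least $\frac12n^2(\gamma n^2)^{2r}=\Omega(n^h)$ sequences $\big(x,y,(p_w,q_w)_{w\in W}\big)$.

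Apply Lemma 4 to this set of sequences, with $M=U\cup V$. We obtain $\Omega(n^{rh})$ arrays, of which only $O(n^{rh-1})$ repeat a vertex or meet $W$. In each of the other arrays, the rows are disjoint $r$-sets $X,Y,P_w,Q_w$, and each of the pairs $(X,Y)$ and $(P_w,Q_w)$ spans a $K_{r,r}$.

The union of these rows is an absorber. Indeed, each $w\in W$ is adjacent to all of $P_w$, so it can replace one vertex of $Q_w$. The $r$ replaced vertices in $U$ form a $K_{r,r}$ with $Y$, and the $r$ replaced vertices in $V$ form one with $X$. Each absorber arises from at most $(rh)!$ arrays, so the count follows.

Now take $C$ from Lemma 3. Choose $C$ lists, each consisting of $\lceil\log^2 n\rceil$ uniformly random $rh$-subsets of $U\cup V$, with all choices independent. The probability that two of the chosen sets intersect is $O(\log^4 n/n)$. A given list contains no absorber for a given block with probability $e^{-\Omega(\log^2n)}$, and there are at most $n^{2r}$ blocks. So we may assume that the chosen sets are disjoint and that every list contains an absorber for every block.

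Set aside those chosen sets that are absorbers for some block. The remaining graph has classes of size $m'r$, where $m'=m-o(m)$. Since $n/2\ge(s+\frac12)m$, its minimum degree is at least $n/2-o(n)\ge(s+\frac13)m'$. Lemma 3 tiles it apart from at most $C$ blocks. Tile the $j$th of these blocks together with an absorber for it from the $j$th list, and tile each unused absorber by itself. ∎

## 3. Proof of Theorem 1

Put $d=\lceil(n+3s)/2\rceil-1$. Suppose that there is a sequence of non-tileable graphs $G$ with $\delta(G)\ge d$ and $n\to\infty$. Asymptotic statements refer to this sequence, and we pass to a subsequence whenever we distinguish cases. By deleting edges, we may assume that every edge has an end of degree exactly $d$.

Steps 1–3 use only that $r\mid n$ and that $d$ is an integer with $n/2\le d\le n/2+O(1)$. Put
$$D=t^2-s^2,\qquad \varepsilon=\frac1{16D(s+1)},\qquad L=\mathbb Z(s,t)+\mathbb Z(t,s).$$
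The lattice $L$ contains $(r,r)$. It also contains $(D,0)=t(t,s)-s(s,t)$ and, symmetrically, $(0,D)$.

### Step 1. Two halves

By Proposition 5 there are neighbourhoods $X\subseteq U$ and $Y\subseteq V$ with $e(X,Y)=o(n^2)$. Both have at least $n/2$ vertices, so
$$|X|\,\frac n2-o(n^2)\le e(X,V\setminus Y)\le |X|\,|V\setminus Y|\le |X|\,\frac n2 .$$
Thus $|Y|=n/2+o(n)$, and only $o(n^2)$ edges are missing between $X$ and $V\setminus Y$. Symmetrically, $|X|=n/2+o(n)$, and only $o(n^2)$ edges are missing between $Y$ and $U\setminus X$.

Put $A_1=X\cup(V\setminus Y)$ and $A_2=(U\setminus X)\cup Y$. For $w\in A_i$, let $\mu(w)$ count its non-neighbours in the opposite class of $A_i$. Then $\sum_w\mu(w)=o(n^2)$. If $w$ has degree $d$, it has $\mu(w)+o(n)$ neighbours in $A_{3-i}$. Every edge has such an end, so $e(A_1,A_2)=o(n^2)$.

For $i=1,2$, let $W_i$ be the set of vertices of $G$ with fewer than $\varepsilon n$ neighbours in $A_{3-i}$. These two sets are disjoint, since $\delta(G)\ge n/2$. Let $W_0$ consist of all other vertices. Write $U_j=W_j\cap U$ and $V_j=W_j\cap V$ for $j=0,1,2$.

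We have $|A_i\setminus W_i|\le e(A_1,A_2)/(\varepsilon n)=o(n)$ for $i=1,2$. So $W_i$ differs from $A_i$ in $o(n)$ vertices. Together with $\delta(G)\ge n/2$, this gives the following for $i=1,2$.

- **(P1)** $|U_i|,|V_i|=n/2+o(n)$ and $|W_0|=o(n)$.
- **(P2)** Every vertex of $W_0$ has at least $\varepsilon n/2$ neighbours in $W_i$.
- **(P3)** Every vertex of $W_i$ has at most $2\varepsilon n$ neighbours in $W_{3-i}$, and at most $2\varepsilon n$ non-neighbours in the opposite class of $W_i$.

### Step 2. Tiling one half

**Claim A.** *Let $i\in\{1,2\}$, and let $P$ be a set with type in $L$ that differs from $W_i$ in $o(n)$ vertices. Suppose that the vertices of $P\cap W_{3-i}$, if any, are the centres of disjoint stars with leaves in $P\cap W_i$. Then $P$ is tileable.*

*Proof.* By (P1) and (P2), we can greedily make the vertices of $P\cap W_0$ the centres of further disjoint stars with leaves in $P\cap W_i$. By (P1) and (P3), any $s$ vertices in one class of $W_i$ have at least $n/4$ common neighbours in $P\cap W_i$. So we can greedily extend all $o(n)$ stars to disjoint tiles, adding to each star $t-1$ common neighbours of its leaves. Remove these tiles.

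The remaining set lies in $W_i$ and has type $a(s,t)+b(t,s)$ for some integers $a,b$. Its class sizes differ by $o(n)$, so $|a-b|=o(n)$. Say $a\ge b$. Using common neighbourhoods again, greedily remove $a-b$ tiles of type $(s,t)$.

What remains has type $(n',n')$, where $n'=br=n/2+o(n)$. By (P3) it induces a graph of minimum degree at least $3n'/4$. In this graph, for $u$ and $v$ in opposite classes, every vertex of $N(u)$ has at least $n'/2$ neighbours in $N(v)$. So Proposition 5 applies with $\gamma=3/8$. ∎

### Step 3. Free vertices

Call an edge *crossing* if it joins $W_1$ to $W_2$. Choose a maximal family of disjoint stars made of crossing edges, subject to having at most $D$ centres in each of $U$ and $V$. Let $Z$ be its vertex set, so that $|Z|\le 2D(s+1)$. Call a vertex *free* if it lies in $W_0$ or is the centre of one of these stars.

**Claim B.** *If one class contains at least $s$ free vertices, then the other contains fewer than $D$.*

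*Proof.* Suppose, say, that $U$ contains at least $s$ free vertices and $V$ contains at least $D$. We partition $U\cup V$ into sets $P_1$ and $P_2$. Put the non-free vertices of $W_i$ into $P_i$. Distribute the free vertices of $U$ so that $|P_1\cap U|=as$ for some integer $a$. Then distribute those of $V$ so that $|P_1\cap V|\equiv at\pmod D$.

The type of $P_1$ lies in $a(s,t)+\mathbb Z(0,D)\subseteq L$. Since $(n,n)\in L$, the type of $P_2$ also lies in $L$. The leaves of our stars are not free, so every centre that changed halves now lies in the same part as its leaves. By Claim A both parts are tileable, a contradiction. ∎

For $i=1,2$, call a vertex of $W_i$ *quiet* if it has at most $s-1$ neighbours in $W_{3-i}$.

**Claim C.** *If $U$ contains fewer than $D$ free vertices, then each of $U_1,U_2$ contains at least $n/5$ quiet vertices, and each of $V_1,V_2$ contains at least one. The same holds with $U$ and $V$ exchanged.*

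*Proof.* By (P3), at most $2\varepsilon n|Z|\le n/4$ crossing edges meet $Z$. Each vertex of $U_i$ lies in at most $s-1$ crossing edges that avoid $Z$, since otherwise we could add a star to our family. So all but at most $n/4$ vertices of $U_i$ are quiet, which by (P1) leaves at least $n/5$. Also, by (P1),
$$e(U_i,V_{3-i})\le(s-1)|U_i|+\frac n4<s\,|V_{3-i}|.$$
Hence some vertex of $V_{3-i}$ is quiet. ∎

Since $D\ge s$, Claim B shows that some class contains fewer than $D$ free vertices. By Claim C, each of $U_1,U_2,V_1,V_2$ therefore contains a quiet vertex. A quiet vertex of $U_i$ has degree at most $n-|V_{3-i}|+s-1$, and similarly for $V_i$. Hence
$$|U_1|,\ |U_2|,\ |V_1|,\ |V_2|\ \le\ n-d+s-1.\tag{2}$$

### Step 4. Conclusion

Now write $m=2k+1$ and use $d\ge(n+3s)/2-1$. By (2), each of $U_1,U_2,V_1,V_2$ has at most
$$\frac{n-s}{2}=kr+\frac t2$$
vertices. Thus $|U_0|,|V_0|\ge s$. By Claim B, *both* classes contain fewer than $D$ free vertices. In particular $|U_0|,|V_0|<D$, and by Claim C each of $U_1,U_2,V_1,V_2$ contains at least $n/5$ quiet vertices.

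Form $\lfloor n/5\rfloor$ disjoint pairs, each consisting of a quiet vertex of $U_1$ and a quiet vertex of $U_2$. Each pair has at least $2d-n\ge3s-2$ common neighbours. At most $s-1$ of these lie in $V_1$ and at most $s-1$ lie in $V_2$, so at least $s$ lie in $V_0$. As $V_0$ has fewer than $2^D$ subsets, some $t$ pairs are completely joined to the same $s$-subset of $V_0$.

So there is a tile with $s$ vertices in $V_0$, $\lfloor t/2\rfloor$ in $U_1$ and $\lceil t/2\rceil$ in $U_2$. Symmetrically, there is a tile with $s$ vertices in $U_0$, $\lfloor t/2\rfloor$ in $V_1$ and $\lceil t/2\rceil$ in $V_2$. These two tiles are disjoint. Remove them.

Each class now has $2kr$ vertices, and each of $U_1,U_2,V_1,V_2$ has at most $kr$. Distribute the remaining vertices of $W_0$ between the two halves so that both have type $(kr,kr)\in L$. By Claim A both halves are tileable, and hence so is $G$. This contradiction proves Theorem 1. ∎

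### The Hladký–Schacht theorem

To prove that (1) suffices for all $s<t$, run Steps 1–3 with $d$ equal to the right side of (1).

If $m$ is even, the bound in (2) is $n/2$. Distribute $W_0$ so that both halves have type $(n/2,n/2)$. If $m=2k+1$, the bound in (2) is $kr+s$. Distribute $W_0$ so that the halves have types $(kr+s,kr+t)$ and $(kr+t,kr+s)$. All these types lie in $L$, so Claim A finishes the proof.

## 4. Sharpness: proof of Proposition 2

We use the construction of [2]. Let $t\ge 2s+1$ and $n=(2k+1)r$, with $k$ large. Partition $U$ and $V$ into sets of sizes
$$|U_0|=|V_0|=s-1,\qquad |U_1|=|V_2|=kr+\lceil t/2\rceil,\qquad |U_2|=|V_1|=kr+\lfloor t/2\rfloor+1,$$
and put $W_j=U_j\cup V_j$. For $i=1,2$, make the pairs $(U_i,V_i)$, $(U_0,V_i)$ and $(U_i,V_0)$ complete. Put no edges between $U_0$ and $V_0$.

Between $U_i$ and $V_{3-i}$, place an $(s-1)$-regular graph with no 4-cycle. For example, identify both sets with $\mathbb Z_N$ and join $z\in U_i$ to $z+2^j\in V_{3-i}$ for $1\le j\le s-1$. For $N>2^s$ there is no 4-cycle, because a sum of two powers of $2$ determines its summands. The resulting graph has minimum degree
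$$kr+\lceil t/2\rceil+2s-2=\lceil(n+3s)/2\rceil-2.$$

Consider a tile with sides $S$ and $T$, where $|S|=s$ and $|T|=t$. We claim that $S$ meets exactly one of $W_1$ and $W_2$. It meets at least one, since $|U_0|,|V_0|<s$. Suppose that it meets both, and say $S\subseteq U$. Then $T$ has at most $s-1$ vertices in each of $V_0,V_1,V_2$. Since $t\ge2s+1$, it has at least three in each, so $s\ge4$. But then $S$ misses $U_0$, and the absence of 4-cycles allows it only one vertex in each of $U_1,U_2$. So $s=2$, a contradiction.

Say that the tile *belongs to* $i\in\{1,2\}$ if $S$ meets $W_i$. If $T\cap W_{3-i}$ is nonempty, then it and $S\cap W_i$ span a complete bipartite subgraph of an $(s-1)$-regular graph with no 4-cycle. One of these two sets is then a single vertex, and the other has at most $s-1$ vertices. So in all cases
$$|T\cap W_{3-i}|\ \le\ s-|S\cap W_i|\ =\ |S\cap W_0|.\tag{3}$$

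Suppose that the graph has a tiling. Let $P_i$ be the set covered by the tiles belonging to $i$, and let $(x,y)$ be the type of $P_1$. Put $\alpha=|P_1\cap U_0|$ and $\beta=|P_2\cap V_0|$. Summing (3) over the tiles that belong to $1$ and have $S\subseteq U$ gives $|P_1\cap V_2|\le\alpha$. Likewise $|P_2\cap U_1|\le\beta$. Therefore
$$x\ge|U_1|+\alpha-\beta,\qquad n-y\ge|V_2|+\beta-\alpha .$$

Each of $U_1,U_2,V_1,V_2$ has at least $kr+t/2$ vertices, and $\beta<s<t/2$. So the first inequality gives $x>kr$, and the sum of the two gives $y-x\le s$. Exchanging the indices $1$ and $2$ gives $n-x>kr$ and $x-y\le s$. Thus
$$kr<x<(k+1)r\qquad\text{and}\qquad|x-y|\le s<t-s .$$
But $P_1$ is tileable, so $(x,y)=a(s,t)+b(t,s)$ for some integers $a,b$. The second inequality forces $a=b$. Then $r$ divides $x$, contradicting the first. ∎
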